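\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bbZ}{\mathbb Z}\newcommand{\bbR}{\mathbb R}
\newcommand{\bbP}{\mathbb P}\newcommand{\bbQ}{\mathbb Q}
\newcommand{\calE}{\mathcal E}\newcommand{\calF}{\mathcal F}
\newcommand{\calV}{\mathcal V}\newcommand{\calW}{\mathcal W}
\newcommand{\calH}{\mathcal H^{d-1}}
\newcommand{\Z}{\mathsf Z}\newcommand{\G}{\mathsf G}\newcommand{\Y}{\mathsf Y}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Li}{\operatorname{Li}_2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Entropy and shape of inflated lattice vesicles}
\author{Claude}
\date{Autonomous unpublished manuscript}

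\begin{document}
\maketitle

\begin{abstract}
We study a single closed surface in $\bbZ^d$, $d\ge2$, weighted by its area and its bending energy. The surface is a Peierls contour of arbitrary topology; in the plane, it is a self-avoiding polygon. For every subcritical area fugacity, we construct a surface tension and prove that a surface enclosing a large volume concentrates near the associated Wulff shape. We also determine the entropy of surfaces with area $n$ and volume of order $n^{d/(d-1)}$, and the free energy under pressure. In the plane, we deduce the large-pressure formula for the mean enclosed area conjectured by Mitra, Menon and Rajesh, for every bending rigidity. We confirm the coefficient in their companion conjecture on the mean perimeter, and correct its error term.
\end{abstract}

\section{Introduction}

When the pressure inside a closed membrane is raised, the membrane unfolds and acquires a macroscopic shape. The statistical mechanics of this phenomenon goes back to Leibler, Singh and Fisher~\cite{LSF}, and lattice models have been studied in two~\cite{FGW} and three~\cite{W,OS} dimensions. For self-avoiding polygons of perimeter $n$ at a fixed positive pressure, Prellberg and Owczarek~\cite{PO} showed that nearly square convex polygons dominate. Entropy and pressure compete only when the pressure is of order $1/n$. Mitra, Menon and Rajesh~\cite{MMR1,MMR2} treated this inflated regime for convex and column-convex polygons, conjectured the behavior of general polygons, and asked for a proof. The closest rigorous result is due to Hryniv and Ioffe~\cite{HI}. At every subcritical fugacity, they obtain sharp asymptotics for planar self-avoiding paths cutting off a given area from a quadrant. We know of no shape theorem for a single closed lattice surface in dimension $d\ge3$.

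Here we analyze the inflated regime in every dimension, up to the critical fugacity. We find the free energy and the typical shape when the volume is prescribed, the entropy when both area and volume are prescribed, and the free energy under pressure. We then settle the two planar conjectures.

For spin systems and percolation, the Wulff construction is well understood, in the plane~\cite{DKS} and in higher dimensions~\cite{C,B,CP}. The nonperturbative proofs in dimension $d\ge3$ rest on correlation inequalities and on a coarse graining of the bulk phases. Neither is available for a single surface, and there is no renewal structure as there is for paths. All that is known in the subcritical regime is that the total weight of finite surfaces is finite.

This turns out to be enough. When a connected surface is cut and closed up again, each closed fragment that appears must touch the seam. The fragments can therefore be summed out at a cost exponential in the size of the seam only. With this estimate we can run the $L^1$ scheme of~\cite{ABCP,C,B,CP}, from which we borrow the covering of the reduced boundary and the choice of a good section. The area constraint is removed by convex duality. For open polymers in a field, Khettabi and Velenik~\cite{KV} likewise dualize the length constraint, bound partition functions from above by repulsivity, and bound them from below with confined pieces.

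We define the model in Section~\ref{sec:model} and the thermodynamic quantities in Section~\ref{sec:thermo}. The results are stated in Section~\ref{sec:results}.

\paragraph{Notation conventions.}
We fix $d\ge2$ and set $\theta=(d-1)/d$. The symbol $|\cdot|$ denotes cardinality or Lebesgue measure. Connectedness in $\bbZ^d$ refers to nearest neighbors. A subset of $\bbR^d$ is \emph{unconditional} if it is invariant under sign changes of the coordinates, and \emph{symmetric} if it is also invariant under their permutations. The value of a constant $C$ may change from line to line.

\subsection{Lattice vesicles}\label{sec:model}

\subsubsection{Configurations}
For $A\subset\bbZ^d$, let $\partial A$ be the set of edges with exactly one endpoint in $A$. A \emph{vesicle} is a finite nonempty set $U$ such that $U$ and $U^c$ are both connected. Its \emph{volume} is $|U|$ and its \emph{area} is $|\partial U|$. The area is even, and $|\partial U|\ge2d|U|^\theta$ by the lattice isoperimetric inequality. We write $\hat U$ for the union of the unit cubes centered at the sites of $U$. For $d=2$, the boundaries of the sets $\hat U$ are exactly the self-avoiding polygons of the dual lattice, and volume and area mean enclosed area and perimeter.

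Let $\calV$ be the set of vesicles whose lexicographically smallest site is $0$. Let $\calV_{n,m}$ consist of those with area $n$ and volume $m$.

\subsubsection{Bending energy}
Fix real numbers $J$ and $J'\ge2J$. Given $A$, an elementary square $\{x,x+e_i,x+e_j,x+e_i+e_j\}$ has energy $J$ if it contains one or three sites of $A$. It has energy $J'$ if it contains exactly two sites of $A$ and these are diagonally opposite. Otherwise its energy is $0$. For finite $A$, let $\Phi(A)$ be the sum of these energies, and set
\[
\calE(A)=\lambda|\partial A|+\Phi(A).
\]
Thus $J$ is the cost of a bend, and $J'\ge2J$ says that self-contacts are repulsive. For a polygon, $\Phi$ is $J$ times the number of corners. The choice $J=J'=0$ gives the pure counting problem.

\begin{remark}
For $d\ge3$, the surface may have any topology and may touch itself. We do not treat surfaces of prescribed genus, nor the case $J'=\infty$.
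\end{remark}

\subsubsection{Ensembles}
We consider the partition functions
\[
\Z_{n,m}=\sum_{U\in\calV_{n,m}}e^{-\Phi(U)},\qquad
\G^\lambda_m=\sum_ne^{-\lambda n}\Z_{n,m},\qquad
\Y^p_n=\sum_me^{pm/n^{1/(d-1)}}\Z_{n,m}.
\]
They describe the ensembles with fixed area and volume, with fixed volume, and with fixed area under pressure. The corresponding probability measures are $\bbP_{n,m}$, $\bbP^\lambda_m$ and $\bbQ^p_n$, and we use the same symbols for expectations. The integer $n$ is always even.

\subsection{Thermodynamic quantities}\label{sec:thermo}

\subsubsection{Critical point}
Set $\lc=\limsup_n\frac1n\log\sum_m\Z_{n,m}$. The Peierls estimate gives $\lc<\infty$; see~\cite{LM,BB}. Large cubes give $\lc\ge0$. For $\lambda>\lc$,
\begin{equation}\label{eq:chi}
\chi_\lambda:=\sum_{U\in\calV}|\partial U|\,e^{-\calE(U)}<\infty.
\end{equation}

\subsubsection{Surface tension}
A \emph{box} $Q$ is a product of finite integer intervals. Its \emph{shell} $S(Q)$ is the set of sites at $\ell^\infty$-distance $1$ from $Q$. Let $\calE_Q(A)$ be the energy carried by the edges and squares that meet $Q$, that is, that have a site in $Q$. We call $A$ \emph{clean in $Q$} if no component of $A$ or of $A^c$ is contained in $Q$. For $B\subset\bbZ^d$, put
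\[
\Z^\lambda(Q\mid B)=\sum_{A\text{ clean in }Q,\ A\setminus Q=B\setminus Q}e^{-\calE_Q(A)}.
\]
This depends on $B$ only through $B\cap S(Q)$.

An index $j$ is \emph{adapted} to a unit vector $\nu$ if $|\nu_j|=\|\nu\|_\infty$. Let $R_j\subset\bbR^d$ be given by $|x_j|\le d$ and $|x_i|\le1$ for $i\ne j$. For $x\in\bbR^d$, set
\[
Q_j(x,L)=(x+LR_j)\cap\bbZ^d,\qquad H(x,\nu)=\{y\in\bbZ^d:\langle y-x,\nu\rangle\le0\}.
\]
For adapted $j$, the section of $LR_j$ by $\nu^\perp$ has area $a(L,\nu)=(2L)^{d-1}/\|\nu\|_\infty$. For $\lambda>\lc$, the \emph{surface tension} is
\begin{equation}\label{eq:tau}
\tau_\lambda(\nu)=-\lim_{L\to\infty}\frac{\log\Z^\lambda\bigl(Q_j(x,L)\mid H(x,\nu)\bigr)}{a(L,\nu)}.
\end{equation}
We show in Section~\ref{sec:tension} that the limit exists, does not depend on $x$ or on the adapted index, and is positive and continuous in $\nu$.

\subsubsection{Wulff shape and entropy}
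The \emph{Wulff shape} is
\[
W_\lambda=\{h\in\bbR^d:\langle h,\nu\rangle\le\tau_\lambda(\nu)\text{ for all }\nu\}.
\]
We let $W_{\lc}=\bigcap_{\lambda>\lc}W_\lambda$, and define $\tau_{\lc}$ as its support function. For $\lambda\ge\lc$, put $w_\lambda=d|W_\lambda|^{1/d}$. When $w_\lambda>0$, let $E_\lambda$ be the dilate of $W_\lambda$ of unit volume. The \emph{entropy function} is
\begin{equation}\label{eq:s}
s(r)=\inf_{\lambda\ge\lc}\{\lambda-rw_\lambda\},\qquad 0\le r\le\tfrac1{2d}.
\end{equation}

\subsection{Main results}\label{sec:results}

\subsubsection{Variational problems}
For a set $E$ of finite perimeter, with reduced boundary $\partial^*E$ and outer normal $\nu_E$, let $\calW_\lambda(E)=\int_{\partial^*E}\tau_\lambda(\nu_E)\,d\calH$. The Wulff theorem~\cite{F,FM}, which holds for any positive continuous surface tension, states that
\begin{equation}\label{eq:Wulff}
\calW_\lambda(E)\ge w_\lambda|E|^\theta\qquad(0<|E|<\infty).
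\end{equation}
When $w_\lambda>0$, equality holds exactly for the translates of dilates of $W_\lambda$, up to null sets.

If the area is prescribed as well, the entropy per unit area of a shape $E$ of unit volume should be $s_E(r)=\inf_{\lambda>\lc}\{\lambda-r\calW_\lambda(E)\}$, where $r=m^\theta/n$. The optimizations over $E$ and $\lambda$ can be exchanged.

\begin{proposition}\label{pro:saddle}
Let $0<r<\frac1{2d}$. The maximum of $s_E(r)$ over sets of unit volume equals $s(r)$, and it is attained by a symmetric convex body.
\end{proposition}

\subsubsection{Free energies and typical shapes}
We compare a vesicle with a set $E$ of unit volume through
\[
\dist(U,E)=\inf_{x\in\bbR^d}\bigl|(x+|U|^{-1/d}\hat U)\sd E\bigr|.
\]

\begin{theorem}\label{thm:volume}
Let $\lambda>\lc$. Then
\[
\lim_{m\to\infty}m^{-\theta}\log\G^\lambda_m=-w_\lambda.
\]
For each $\epsilon>0$ there is $c>0$ such that $\bbP^\lambda_m(\dist(U,E_\lambda)>\epsilon)\le e^{-cm^\theta}$ for all large $m$.
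\end{theorem}

\begin{theorem}\label{thm:micro}
Let $n,m\to\infty$ with $m^\theta/n\to r\in(0,\frac1{2d})$. Then
\[
\tfrac1n\log\Z_{n,m}\to s(r).
\]
The infimum in~\eqref{eq:s} is attained. If $\lambda_*$ is a minimizer with $w_{\lambda_*}>0$, then for each $\epsilon>0$ there is $c>0$ such that $\bbP_{n,m}(\dist(U,E_{\lambda_*})>\epsilon)\le e^{-cn}$ for all large $n$.
\end{theorem}

\begin{remark}
For $d=2$ and $J=0$, Theorem~\ref{thm:volume} is the counterpart for closed curves of the much sharper result of~\cite{HI}, and we claim no novelty for that case.
\end{remark}

\begin{remark}
The condition $w_{\lambda_*}>0$ holds whenever $\lambda_*>\lc$ or $s(r)<\lc$. For $d=2$ and $J=0$, it holds for all $r>0$. Indeed, polygons and walks have the same growth rate~\cite{MS}, while walks of linear diameter are exponentially rare~\cite{DH}. In general we do not exclude that $\lambda_*=\lc$ and $w_{\lc}=0$. In that case we obtain the entropy but not the shape.
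\end{remark}

\begin{corollary}\label{cor:pressure}
For every $p>0$, the limit $F(p)=\lim_n\frac1n\log\Y^p_n$ exists, and
\begin{equation}\label{eq:F}
F(p)=\max_{0\le r\le\frac1{2d}}\{pr^{1/\theta}+s(r)\}
=\lc\vee\sup_{\lambda\ge\lc}\Bigl\{\lambda-\Bigl(\frac{d-1}p\Bigr)^{d-1}|W_\lambda|\Bigr\}.
\end{equation}
All limit points of $n^{-1/\theta}\bbQ^p_n[|U|]$ lie between the one-sided derivatives of $F$ at $p$.
\end{corollary}

\subsubsection{Strongly inflated polygons}
In the plane, the corrections to the square shape can be computed up to exponentially small terms. With $\Li$ the dilogarithm, set
\[
\kappa=\tfrac{2\pi^2}3-4\Li(1-e^{-2J})>0.
\]

\begin{theorem}\label{thm:planar}
Let $d=2$ and $J\in\bbR$. For large $p$, every limit point of $16n^{-2}\,\bbQ^p_n[|U|]$ as $n\to\infty$ equals
\begin{equation}\label{eq:MMR1}
1-\frac{32\pi^2}{3p^2}+\frac{64}{p^2}\Li(1-e^{-2J})+O(p^{-3/2}e^{-p/8}).
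\end{equation}
For large $\lambda$, every limit point of $\bbP^\lambda_m[|\partial U|]/(4\sqrt m)$ as $m\to\infty$ equals
\begin{equation}\label{eq:MMR2}
\Bigl(1-\frac\kappa{4\lambda^2}\Bigr)^{-1/2}+O(\lambda^{-3/2}e^{-\lambda}).
\end{equation}
The implied constants depend only on $J$.
\end{theorem}

\begin{remark}
Formula~\eqref{eq:MMR1} is the conjecture in~\cite[Eq.~(51)]{MMR1}. For the perimeter, \cite[Eq.~(49)]{MMR2} predicts $1+\kappa/(8\lambda^2)$, with an exponentially small remainder. By~\eqref{eq:MMR2}, the coefficient is correct, but the remainder is asymptotic to $3\kappa^2/(128\lambda^4)$.
\end{remark}

\subsection{Roadmap}
Section~\ref{sec:surgery} collects the operations on vesicles. The surface tension is constructed in Section~\ref{sec:tension}. Section~\ref{sec:VP} treats the variational problems, including the planar computation. The bounds on partition functions and the main theorems are proved in Section~\ref{sec:proofs}.

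\section{Cutting and gluing vesicles}\label{sec:surgery}

In this section and the next, $\lambda>\lc$. Constants depend on $d,J,J'$ and are uniform for $\lambda$ in compact subsets of $(\lc,\infty)$.

\subsection{Removing closed fragments}

\begin{lemma}\label{lem:peel}
Let $Q$ be a box and $A\subset\bbZ^d$. There are a set $A^\circ$, clean in $Q$, and vesicles $V_1,\dots,V_k\subset Q$ such that $A=A^\circ\sd V_1\sd\cdots\sd V_k$ and
\[
\partial A=\partial A^\circ\sqcup\partial V_1\sqcup\dots\sqcup\partial V_k,\qquad
\calE_Q(A)\ge\calE_Q(A^\circ)+\sum_i\calE(V_i).
\]
If $A\subset Q$, then $A^\circ=\varnothing$.
\end{lemma}

\begin{proof}
Suppose that $A$ is not clean. The \emph{hull} of a finite set is its union with the finite components of its complement. Among the components of $A$ or $A^c$ contained in $Q$, choose one, $V$, whose hull has the fewest sites.

Assume that $V^c$ has a finite component $K$. Then $K\subset Q$, and $K$ contains a component of $A$ or $A^c$. The hull of that component lies in $K$, because $K^c$ is connected and infinite. This contradicts the choice of $V$. Hence $V$ is a vesicle.

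Since $\partial V\subset\partial A$, we have $\partial A=\partial(A\sd V)\sqcup\partial V$. To compare energies, we may assume $V\subset A$, because the energy is invariant under complementation. If all or none of the sites of $A$ in a square belong to $V$, the energy of this square for $A$ is the sum of its energies for $V$ and $A\setminus V$. The only other possibility is a diagonal pair with exactly one site in $V$, and then we use $J'\ge2J$. Thus $\calE_Q(A)\ge\calE_Q(A\sd V)+\calE(V)$.

We repeat this operation. It terminates because the number of boundary edges meeting $Q$ decreases. Finally, a subset of $Q$ that is clean in $Q$ is empty.
\end{proof}

The vesicles whose boundary contains a given edge have total weight at most $\chi_\lambda$. Let $\Gamma$ be a finite set of edges, and consider the collections $\{V_i\}$ of vesicles with pairwise disjoint boundaries, each containing an edge of $\Gamma$. Assigning to each vesicle its first edge in $\Gamma$, we obtain
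\begin{equation}\label{eq:marked}
\sum_{\{V_i\}}\prod_ie^{-\calE(V_i)}\le(1+\chi_\lambda)^{|\Gamma|}.
\end{equation}

\begin{lemma}\label{lem:bc}
If $B$ and $B'$ differ at $k$ sites of $S(Q)$, then $\Z^\lambda(Q\mid B)\le e^{Ck}\,\Z^\lambda(Q\mid B')$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of edges incident to these $k$ sites. For $A$ contributing to $\Z^\lambda(Q\mid B)$, set $A'=(A\cap Q)\cup(B'\setminus Q)$. Then $|\calE_Q(A)-\calE_Q(A')|\le Ck$. Apply Lemma~\ref{lem:peel} to $A'$.

If some $\partial V_i$ avoided $\Gamma$, it would be contained in $\partial A$. Then $V_i$ would contain a component of $A$ or $A^c$, contradicting cleanliness. The set $(A')^\circ$ and the collection $\{V_i\}$ determine $A$, so the claim follows from~\eqref{eq:marked}.
\end{proof}

\subsection{Building vesicles}

\begin{lemma}\label{lem:glue}
Suppose that $D$, $D^c$, $D\cap S(Q)$ and $D^c\cap S(Q)$ are nonempty and connected. If $A$ is clean in $Q$ and agrees with $D$ outside $Q$, then $A$ and $A^c$ are connected.
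\end{lemma}

\begin{proof}
By cleanliness, each site of $A\cap Q$ is connected in $A$ to the shell. From a site of $A\setminus Q$, follow a path of $D$ until it first reaches the shell. This path avoids $Q$, so it lies in $A$. Since $A\cap S(Q)$ is connected, so is $A$. The same argument applies to $A^c$.
\end{proof}

The lemma can be applied successively to boxes at mutual $\ell^\infty$-distance at least $2$. No edge or square meets two such boxes.

Next, let $U,V$ be vesicles. Let $x$ be the lexicographically largest site of $U$, and $y$ the smallest site of $V$. Define
\[
U\oplus V=U\cup\{x+e_1\}\cup(V+x+2e_1-y).
\]
This is a vesicle. Indeed, a path of $U^c$ starting on the side of $U$ can enter the intermediate layer only at a site other than $x+e_1$, and from there one can go to infinity within the layer. The same holds on the side of $V$. Moreover,
\begin{equation}\label{eq:oplus}
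\begin{gathered}
|U\oplus V|=|U|+|V|+1,\qquad|\partial(U\oplus V)|=|\partial U|+|\partial V|+2d-4,\\
|\Phi(U\oplus V)-\Phi(U)-\Phi(V)|\le C_\oplus,
\end{gathered}
\end{equation}
where $C_\oplus$ depends only on $d,J,J'$. Given $|U|$, both factors can be recovered up to translation.

\begin{lemma}\label{lem:filler}
Fix $K$. If $n$ is even and large enough, and $n\le m\le Kn$, then $\calV_{n,m}\ne\varnothing$.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor n/(4d-5)\rfloor$. For $0\le j<\ell$, let $T_j$ consist of two adjacent rows, aligned at one end, of lengths $\ell+j$ and $\ell-j$. Its volume is $2\ell$ and its area is $(4d-6)\ell+4+2j$.

Let $B$ consist of the first $m-2\ell-1$ sites, in lexicographic order, of a cube of side $\lceil m^{1/d}\rceil$. This is a vesicle of area $O(m^\theta)=o(n)$. The volume of $B\oplus T_j$ is $m$. Its area is $n$ when $2j=n-(4d-6)\ell-2d-|\partial B|$. The right-hand side is even and equals $\ell+o(n)$, so this value of $j$ is allowed.
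\end{proof}

\section{Properties of the surface tension}\label{sec:tension}

\subsection{Paving a flat interface}\label{sec:paving}

Let $P_0$ be a $(d-1)$-dimensional convex polytope with unit normal $\nu$, and let $y\in\bbR^d$. Let $H$ be the lattice half-space with outer normal $\nu$ bounded by the hyperplane containing $y+NP_0$. Fix an adapted index $j$, a point $x$ and a large $L$.

Tile $\bbZ^{d-1}$ by translates of the projection of $Q_j(x,L)$ along $e_j$, separated by corridors of width one. Over each tile, place a lattice translate of $Q_j(x,L)$ whose center, the translate of $x$, is within distance $1/2$ of the hyperplane in direction $e_j$. Keep the boxes whose center projects along $e_j$ to a point of $y+NP_0$ at distance at least $\sqrt N$ from its relative boundary. As $N\to\infty$, the following hold uniformly in $y$.
\begin{itemize}
\item[(P1)] The number of boxes is $(1+O(1/L)+o(1))\,N^{d-1}\calH(P_0)/a(L,\nu)$.
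\item[(P2)] Each box $Q$ satisfies $\log\Z^\lambda(Q\mid H)=\log\Z^\lambda(Q_j(x,L)\mid H(x,\nu))+O(L^{d-2})$.
\item[(P3)] At most $(C\calH(P_0)/L+o(1))N^{d-1}$ edges of $\partial H$ intersect $y+NP_0$ and meet no box.
\end{itemize}
For (P2), the displacement of the center changes at most one site in each lateral column of the shell, and we apply Lemma~\ref{lem:bc}. For (P3), each column in direction $e_j$ meets $O(1)$ edges of $\partial H$, and the corridors contain a fraction $O(1/L)$ of the columns.

One of the two faces of each shell orthogonal to $e_j$ lies in $H$, and the other in $H^c$. Since the indicator of $H$ is monotone along columns, $H\cap S(Q)$ and $H^c\cap S(Q)$ are connected. Lemma~\ref{lem:glue} therefore applies.

We shall mostly use this construction for an unconditional convex polytope $P$ with nonempty interior. The set $D=NP\cap\bbZ^d$ is then a vesicle: decreasing the absolute value of a coordinate preserves $D$, and increasing it preserves $D^c$. Pave each facet of $NP$, with $x=0$. For large $N$, boxes on different facets are far apart, and $D$ coincides with a half-space near each box. Substituting arbitrary clean configurations in the boxes thus produces a vesicle $U$, which we call a \emph{dressing} of $NP$. It satisfies
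\begin{equation}\label{eq:dress1}
|U|=N^d|P|+O(LN^{d-1}).
\end{equation}
By (P3), at most $(C_P/L+o(1))N^{d-1}$ edges of $\partial U$ meet no box. The same bound holds for the squares of nonzero energy that meet no box, since each contains such an edge.

\subsection{Existence and positivity}

\begin{lemma}\label{lem:tau}
\begin{enumerate}
\item The limit~\eqref{eq:tau} exists, uniformly in $x$. It is finite and does not depend on $x$ or on the adapted index.
\item The function $\tau_\lambda$ is continuous and invariant under signed permutations of the coordinates.
\item The function $\lambda\mapsto\tau_\lambda(\nu)$ is concave, $\tau_\lambda(e_1)\le\lambda$, and for $\lambda'>\lambda>\lc$,
\[
\tau_{\lambda'}(\nu)-\tau_\lambda(\nu)\ge(\lambda'-\lambda)\|\nu\|_1,\qquad\tau_\lambda(\nu)\ge(\lambda-\lc)\|\nu\|_1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z_j(x,L)=a(L,\nu)^{-1}\log\Z^\lambda(Q_j(x,L)\mid H(x,\nu))$. The flat configuration gives $z_j\ge-C$.

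Let $j,j'$ be adapted, and pave $y+N(R_{j'}\cap\nu^\perp)$ with translates of $Q_j(x,L)$. For large $N$, these boxes lie inside $Q_{j'}(y,N)$. By Lemma~\ref{lem:glue}, clean configurations in the small boxes produce a clean configuration in the large one. Hence (P1)--(P3) give
\[
\liminf_{N\to\infty}\inf_yz_{j'}(y,N)\ge(1-C/L)\,z_j(x,L)-C/L.
\]
Take the supremum over $x$ and the upper limit in $L$. This proves the first claim, except that the value $\tau_\lambda(\nu)=-\infty$ is not yet excluded. The invariance follows from the symmetries of the lattice. For the boxes used to dress $NP$, we now have
\begin{equation}\label{eq:dress2}
N^{1-d}\sum_Q\log\Z^\lambda(Q\mid D)\longrightarrow-\calW_\lambda(P)\qquad\text{as }N\to\infty\text{ and then }L\to\infty.
\end{equation}

If $\nu$ and $\nu'$ have a common adapted index, their half-spaces differ at no more than $C(|\nu-\nu'|L^{d-1}+L^{d-2})$ sites of the shell. By Lemma~\ref{lem:bc},
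\begin{equation}\label{eq:Lip}
\tau_\lambda(\nu)/\|\nu\|_\infty\le\tau_\lambda(\nu')/\|\nu'\|_\infty+C|\nu-\nu'|.
\end{equation}

Suppose that $\nu$ has no zero coordinate, and take $P=\{x:\sum_i|\nu_ix_i|\le1\}$. All facets of $P$ have surface tension $\tau_\lambda(\nu)$. If this were negative, then for large $L$ the total weight of the dressings of $NP$ would grow exponentially in $N^{d-1}$. But this weight is $O(N^d\chi_\lambda)$, since each translation class occurs $O(N^d)$ times. Hence $\tau_\lambda(\nu)\ge0$. By~\eqref{eq:Lip}, $\tau_\lambda$ is nonnegative and continuous on the whole sphere.

Concavity in $\lambda$ follows from H\"older's inequality, and the flat configuration gives $\tau_\lambda(e_1)\le\lambda$. The indicator of $H$ is monotone along each lattice line. Any set that agrees with $H$ outside $Q$ therefore has at least as many boundary edges meeting $Q$ as $H$ has, namely $(\|\nu\|_1+o(1))a(L,\nu)$. This gives the first inequality of the third claim. The second follows from the first and nonnegativity.
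\end{proof}

The convergence in~\eqref{eq:dress2} is locally uniform in $\lambda$, since the functions are monotone and the limit is continuous.

By~\eqref{eq:Wulff}, $w_\lambda$ is the minimum of $\calW_\lambda$ over sets of unit volume. For the surface tension $\|\nu\|_1$, this minimum is $2d$ and is attained by the cube. Lemma~\ref{lem:tau} thus shows that $w$ is concave and continuous on $[\lc,\infty)$, with
\begin{equation}\label{eq:w}
w_{\lambda'}-w_\lambda\ge2d(\lambda'-\lambda)\quad(\lambda'>\lambda),\qquad w_\lambda\le2d\lambda.
\end{equation}
In particular, the infimum in~\eqref{eq:s} is attained when $r<\frac1{2d}$. The function $s$ is nonnegative, concave and upper semicontinuous, hence continuous on $[0,\frac1{2d}]$.

\section{Analysis of the variational problems}\label{sec:VP}

\subsection{The optimal shape: proof of Proposition~\ref{pro:saddle}}

By~\eqref{eq:Wulff}, $s_E(r)\le s(r)$ for every $E$. Let $\lambda_*$ be a minimizer in~\eqref{eq:s}. A symmetric convex body containing $x$ contains all the points $\pm\|x\|_\infty e_i$, so the bodies $E_\mu$ are uniformly bounded. Along a sequence $\mu\downarrow\lambda_*$, they converge in Hausdorff distance to a symmetric convex body $E$ of unit volume. Surface area measures are weakly continuous under this convergence~\cite[Section~4.2]{S}. Hence $\calW_\lambda(E_\mu)\to\calW_\lambda(E)$ for every $\lambda>\lc$.

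If $\lambda_*>\lc$, then $E=E_{\lambda_*}$ and the convergence holds as $\mu\to\lambda_*$ from either side. Indeed, concavity and positivity give $1\le\tau_{\mu'}/\tau_\mu\le(\mu'-\lc)/(\mu-\lc)$ for $\mu'>\mu>\lc$.

Now fix $\lambda>\lc$, and let $\mu=(1-t)\lambda_*+t\lambda$ with $0<t<1$. By concavity and~\eqref{eq:Wulff},
\[
w_\mu=\calW_\mu(E_\mu)\ge(1-t)w_{\lambda_*}+t\,\calW_\lambda(E_\mu).
\]
Therefore
\[
s(r)\le\mu-rw_\mu\le(1-t)s(r)+t\bigl(\lambda-r\calW_\lambda(E_\mu)\bigr),
\]
that is, $s(r)\le\lambda-r\calW_\lambda(E_\mu)$. Letting $\mu\to\lambda_*$, along the chosen sequence if $\lambda_*=\lc$, we obtain $s(r)\le s_E(r)$.\qed

\subsection{Duality for the pressure}\label{sec:dual}

We prove that the two expressions in~\eqref{eq:F} agree. The function $f(r)=pr^{1/\theta}$ on $[0,\infty)$ has Legendre transform $f^*(v)=(v/d)^d((d-1)/p)^{d-1}$ for $v\ge0$. The last term in~\eqref{eq:F} is thus $f^*(w_\lambda)$.

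Given $\lambda>\lc$, let $1/r$ be the right derivative of $w$ at $\lambda$. Then $r\le\frac1{2d}$ and $s(r)=\lambda-rw_\lambda$. Hence $f(r)+s(r)\ge\lambda-f^*(w_\lambda)$. Since also $f(0)+s(0)=\lc$, the first expression is at least the second.

Conversely, given $r$, let $v=f'(r)$, so that $f(r)=rv-f^*(v)$. If $v\ge w_{\lc}$, then $v=w_\lambda$ for some $\lambda$, and $f(r)+s(r)\le\lambda-f^*(w_\lambda)$. If $v<w_{\lc}$, then $f(r)+s(r)\le rv+\lc-rw_{\lc}\le\lc$.

\subsection{The planar Wulff shape at large $\lambda$}

\begin{proposition}\label{pro:area}
For $d=2$, as $\lambda\to\infty$, we have $|W_\lambda|=4\lambda^2-\kappa+O(\lambda e^{-2\lambda})$.
\end{proposition}

\begin{proof}
We compare self-avoiding paths with non-backtracking paths on one side, and with partially directed paths on the other. The latter are the paths used in~\cite{MMR1}.

Set $\omega=e^{-2J}$ and $\rho(x)=1/(e^x-1)$. For $|t|<\lambda$, let
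\[
X(t)=\sum_{k\ne0}e^{tk-\lambda|k|}=\rho(\lambda-t)+\rho(\lambda+t),\qquad g(t)=\lambda-\log(1+\omega X(t)).
\]
These functions satisfy
\begin{equation}\label{eq:g}
\omega\,\rho(\lambda-g(t))\,X(t)=1.
\end{equation}
The function $g$ is even and concave. For large $\lambda$, it has a unique fixed point $t_*\in(0,\lambda)$. With $u=\lambda-t_*$, equation~\eqref{eq:g} reads $e^u-1=\omega(\rho(u)+\rho(2\lambda-u))$. Hence $\omega\le(e^u-1)^2\le2\omega$, and then
\[
u=u_*+O(e^{-2\lambda}),\qquad u_*=\log(1+\sqrt\omega).
\]
Since $1+\omega X(t_*)=e^u$ and $X'(t_*)\le e^u\rho(u)^2$, we also have
\begin{equation}\label{eq:slope}
0\le-g'(t)\le-g'(t_*)\le\omega\rho(u)^2\le1\qquad(0\le t\le t_*).
\end{equation}

\emph{Path representation.} For $|\sigma|\le1$, let $\nu$ be the unit vector along $(-\sigma,1)$, and put $T(\sigma)=\sqrt{1+\sigma^2}\,\tau_\lambda(\nu)$. By symmetry, $W_\lambda$ is defined by the inequalities $h_1+\sigma h_2\le T(\sigma)$ and their images under signed permutations.

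Take $Q=Q_2(0,L)$ with integer $L$ and boundary condition $H(0,\nu)$. The duals of the boundary edges meeting $Q$ form a graph in the rectangle $\hat Q$ with exactly two vertices of odd degree, which are prescribed. The configuration is clean if and only if this graph has no cycle, that is, if and only if it is a self-avoiding path between these vertices. Up to a bounded factor, the partition function is therefore the sum of $e^{-\lambda|\gamma|-J\,\mathrm{turns}(\gamma)}$ over these paths $\gamma$. Their displacement is $2L(1,\sigma)+O(1)$.

\emph{Inner bound.} Suppose that $|h_1|,|h_2|<\lambda$ and $\omega X(h_1)X(h_2)<1$. Tilt the weight of a path by $e^{\langle h,x\rangle}$, where $x$ is its displacement. Decomposing into alternating horizontal and vertical runs shows that the total tilted weight of paths from the origin is finite. Hence $T(\sigma)\ge h_1+\sigma h_2$. The condition on $h$ is symmetric, so $h\in W_\lambda$.

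Let $0\le t\le t_*$ and $h_1=g(t)-\delta$, where $\delta=Ke^{-2\lambda}$. Using $\rho(x+y)\le e^{-y}\rho(x)$ for $y\ge0$, we find
\[
X(h_1)\le(1+e^{-2h_1})\rho(\lambda-h_1)\le(1+e^{-2h_1})e^{-\delta}\rho(\lambda-g(t)).
\]
As $h_1\ge\lambda-u-\delta$, equation~\eqref{eq:g} gives $(h_1,t)\in W_\lambda$ if $K$ is a large enough constant.

\emph{Outer bound.} Let $0\le t\le t_*$. Consider $2L+1$ steps to the right, each preceded by a vertical run. Choose the signed lengths $k\in\bbZ$ of these runs independently, with law $q(k)$ proportional to $\omega^{\mathbf 1\{k\ne0\}}e^{tk-\lambda|k|}$. Their mean is $\sigma=-g'(t)$, which lies in $[0,1]$ by~\eqref{eq:slope}. The weight of a run together with the next step is $q(k)e^{-g(t)-tk}$.

With probability tending to one, the path stays within $o(L)$ of the line of slope $\sigma$. It can then be completed by a vertical run of length $o(L)$. Hence $T(\sigma)\le g(t)+\sigma t$, and $(h_1,t)\in W_\lambda$ forces $h_1\le g(t)$. Taking $t=t_*$ and using unconditionality, we see that no point of $W_\lambda$ has both coordinates larger than $t_*$.

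\emph{Computation of the area.} Considering the sector $0\le h_2\le h_1$, we have shown that
\[
|W_\lambda|=8\int_0^{t_*}(g(t)-t)\,dt+O(\lambda e^{-2\lambda}).
\]
Put $\varphi(x)=\log(1+\omega\rho(x))$. On $[0,t_*]$ we have $\rho(\lambda-t)\rho(\lambda+t)=O(e^{-2\lambda})$, so that
\[
g(t)=\lambda-\varphi(\lambda-t)-\varphi(\lambda+t)+O(e^{-2\lambda}).
\]
Consequently,
\[
|W_\lambda|=4\lambda^2-4\Bigl(u_*^2+2\int_{u_*}^\infty\varphi\Bigr)+O(\lambda e^{-2\lambda}).
\]
Since $(e^{\varphi(x)}-1)(e^x-1)=\omega$, the graph of $\varphi$ is symmetric about the diagonal, which it meets at $u_*$. The bracket therefore equals
\[
\int_0^\infty\varphi=\int_0^\infty\log\frac{1-(1-\omega)e^{-x}}{1-e^{-x}}\,dx=\frac{\pi^2}6-\Li(1-\omega)=\frac\kappa4.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Upper bound on the partition function}

We use the following standard facts about sets $E$ of finite perimeter and finite volume; see~\cite{M}, and~\cite{FL} for (G3). We write $\mu_E$ for the restriction of $\calH$ to $\partial^*E$.
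\begin{itemize}
\item[(G1)] A sequence of sets with bounded perimeters has a subsequence converging in $L^1_{\rm loc}$ to a set of finite perimeter.
\item[(G2)] Let $x\in\partial^*E$. As $\varrho\to0$, the sets $(E-x)/\varrho$ converge in $L^1_{\rm loc}$ to the half-space with outer normal $\nu_E(x)$, and their perimeter measures converge vaguely to that of the half-space. The $\mu_E$-average of $|\nu_E-\nu_E(x)|$ over the ball of center $x$ and radius $\varrho$ tends to $0$.
\item[(G3)] Given a finite measure, a Borel set and a norm, any family containing arbitrarily small closed balls centered at each point of the set has a countable disjoint subfamily covering almost all of the set.
\item[(G4)] $E$ is an $L^1$ limit of bounded smooth open sets whose perimeters converge to that of $E$.
\end{itemize}

A vesicle is not confined to a macroscopic box. It may consist of several distant lumps joined by thin tubes, and the next statement allows for this.

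\begin{proposition}\label{pro:upper}
Let $m\to\infty$ along a sequence, let $n=O(m^\theta)$, and let $\varnothing\ne\calF_m\subset\calV_{n,m}$. There are a subsequence and finitely or countably many sets $E^i$ of finite perimeter and positive volume, with $\sum_i|E^i|=1$, such that for all $\lambda\ge\lc$,
\begin{equation}\label{eq:upper}
\limsup m^{-\theta}\log\sum_{U\in\calF_m}e^{-\calE(U)}\le-\sum_i\calW_\lambda(E^i).
\end{equation}
If there is only one set, then $\dist(U_m,E^1)\to0$ for some $U_m\in\calF_m$.
\end{proposition}

\begin{proof}
Put $N=m^{1/d}$. The sets $E^i$ will not depend on $\lambda$. Since $n=O(m^\theta)$ and $\tau_\lambda\ge\tau_{\lc}$, it is enough to prove~\eqref{eq:upper} for $\lambda>\lc$.

\medskip\noindent\textbf{Coarse-graining.}
Partition $\bbZ^d$ into cubes of side $\ell=\lfloor N/\log N\rfloor$. Let $U^\flat$ be the union of the cubes that are at least half filled by $U$. By the $L^1$ Poincar\'e inequality in each cube, $|U\sd U^\flat|\le C\ell n=o(m)$. The set $U^\flat$ consists of $O(\log^dN)$ cubes meeting $[-m,m]^d$, so it takes $e^{o(N^{d-1})}$ values.

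We keep only the vesicles of $\calF_m$ with the value of $U^\flat$ that has the largest total weight. This does not affect~\eqref{eq:upper}. Fix one such vesicle $U_m$. Then $|U\sd U_m|=o(m)$ uniformly over the remaining $U$.

\medskip\noindent\textbf{Extraction of the lumps.}
This is the concentration-compactness argument of Lions~\cite{L}. Let $v_1\ge v_2\ge\cdots$ be the volumes of $\hat U_m/N$ in the cubes of the unit grid. The Sobolev inequality in each cube gives $\sum_kv_k^\theta\le C$. As $v_k\le1/k$,
\begin{equation}\label{eq:tail}
\sum_{k>K}v_k\le CK^{-1/d}.
\end{equation}
Along a diagonal subsequence, the relative position of the $k$-th and $l$-th cubes is either eventually constant or tends to infinity, for all $k,l$. The first alternative is an equivalence relation. Let $y^i_m$ be the center of a cube representing the $i$-th class.

By (G1), we may assume that $\hat U_m/N-y^i_m$ converges in $L^1_{\rm loc}$ to a set $E^i$. The same then holds uniformly over the remaining $U$. By~\eqref{eq:tail}, $\sum_i|E^i|=1$. We discard the null sets. If one set remains, the convergence to it holds in $L^1$, which is the last claim.

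It suffices to prove~\eqref{eq:upper} with the sum restricted to finitely many lumps, which we now fix. Let $\epsilon>0$ be small. Below, $C$ may depend on $\lambda$ and on these lumps, but not on $\epsilon$.

\medskip\noindent\textbf{Covering the boundary.}
Let $E$ be one of the lumps. For $x\in\partial^*E$, put $\nu=\nu_E(x)$ and let $j$ be the first adapted index. Set $B=x+\varrho R_j$, and let $B^-$ be the interior of $x+(1-2\epsilon)\varrho R_j$. By (G2) and the continuity of $\tau_\lambda$, all sufficiently small $\varrho\le\epsilon$ satisfy
\begin{gather}
\bigl|B\cap\bigl(E\sd\{z:\langle z-x,\nu\rangle\le0\}\bigr)\bigr|\le\epsilon^2\varrho^d,\label{eq:flat}\\
(1-2d\epsilon)\,a(\varrho,\nu)\le\mu_E(B^-)\le\mu_E(B)\le(1+\epsilon)\,a(\varrho,\nu),\notag\\
\textstyle\int_B\tau_\lambda(\nu_E)\,d\mu_E\le(\tau_\lambda(\nu)+\epsilon)\,a(\varrho,\nu).\notag
\end{gather}
Partition $\partial^*E$ according to $j$. Choose compact subsets of the parts that carry all but $\epsilon$ of the measure. They are at positive distance from each other, so we can apply (G3) separately to each, with the norm whose unit ball is $R_j$. We obtain a finite nonempty family of disjoint boxes $B_\alpha$, with parameters $x_\alpha,\varrho_\alpha,\nu_\alpha,j_\alpha$, such that
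\begin{equation}\label{eq:cover}
\begin{gathered}
\sum_\alpha\varrho_\alpha^{d-1}\le C,\qquad\mu_E\Bigl(\bbR^d\setminus\bigcup_\alpha B^-_\alpha\Bigr)\le C\epsilon,\\
\sum_\alpha\tau_\lambda(\nu_\alpha)\,a(\varrho_\alpha,\nu_\alpha)\ge\calW_\lambda(E)-C\epsilon.
\end{gathered}
\end{equation}
By (G4) and the lower semicontinuity of the perimeter in $\bigcup_\alpha B^-_\alpha$, there is a bounded smooth set $\tilde E$ with
\begin{equation}\label{eq:smooth}
|\tilde E\sd E|\le\epsilon^2\min_\alpha\varrho_\alpha^d,\qquad\calH\Bigl(\partial\tilde E\setminus\bigcup_\alpha B^-_\alpha\Bigr)\le C\epsilon.
\end{equation}

We do this for each lump $E^i$, and return to the lattice scale by the map $z\mapsto N(z+y^i_m)$. For large $m$, the images belonging to different lumps are far apart. From now on, $\alpha$ runs over the boxes of all lumps. Let $z_\alpha$ be the image of $x_\alpha$, and let $H_\alpha=H(z_\alpha,\nu_\alpha)$. Let $D$ be the set of lattice sites in the images of the sets $\tilde E$.

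\medskip\noindent\textbf{Choosing the seams.}
By~\eqref{eq:flat} and~\eqref{eq:smooth}, for large $m$ the image of $B_\alpha$ contains at most $C\epsilon^2(N\varrho_\alpha)^d$ sites of $(U\sd H_\alpha)\cup(U\sd D)$. The boxes $Q_{j_\alpha}(z_\alpha,t)$, for integers $t\in[(1-\epsilon)N\varrho_\alpha,N\varrho_\alpha-2]$, have disjoint shells. One of them, which we call $Q_\alpha$, has at most $C\epsilon(N\varrho_\alpha)^{d-1}$ of these sites in its shell.

Let $\Xi$ be the set of sites of $U\sd D$ in the chosen shells. Then $|\Xi|\le C\epsilon N^{d-1}$, while the shells contain at most $CN^{d-1}$ sites. The number of possible choices of $((Q_\alpha),\Xi)$ is therefore at most
\begin{equation}\label{eq:entropy}
N^{O(1)}\exp\bigl\{C\epsilon\log(1/\epsilon)N^{d-1}\bigr\}.
\end{equation}
We fix one choice. This fixes $U$ on all the shells.

\medskip\noindent\textbf{Inside the boxes.}
The vesicle $U$ is clean in each $Q_\alpha$, since it is too large to be contained in it. Given $U$ outside the boxes, the sum over its restrictions to the boxes is at most $\prod_\alpha\Z^\lambda(Q_\alpha\mid U)$. By Lemmas~\ref{lem:bc} and~\ref{lem:tau} and by~\eqref{eq:cover}, for large $m$ this is at most
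\begin{equation}\label{eq:inside}
e^{C\epsilon N^{d-1}}\prod_\alpha\Z^\lambda(Q_\alpha\mid H_\alpha)\le\exp\Bigl\{-N^{d-1}\Bigl(\sum_i\calW_\lambda(E^i)-C\epsilon\Bigr)\Bigr\}.
\end{equation}

\medskip\noindent\textbf{Outside the boxes.}
Let $\Gamma$ consist of the edges incident to $\Xi$ and the edges of $\partial D$ that meet no box. Each edge of the second kind intersects the image of one of the compact sets $\partial\tilde E\setminus\bigcup B^-_\alpha$. These lie in smooth hypersurfaces, so~\eqref{eq:smooth} gives $|\Gamma|\le C\epsilon N^{d-1}$ for large $m$.

The restriction of $U$ to the complement of the boxes is encoded by the finite set
\[
A=(U\sd D)\setminus\bigcup_\alpha Q_\alpha.
\]
On a square or edge that meets no box and contains no edge of $\Gamma$, the set $A$ agrees with $U$ or with $U^c$. On one that meets a box and avoids $\Xi$, the set $A$ is empty. Hence the energy of $U$ outside the boxes is at least $\calE(A)-C\epsilon N^{d-1}$. Moreover, $\partial A\setminus\Gamma$ consists of edges of $\partial U$ that meet no box.

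Decompose $A$ into vesicles $V_k$ by Lemma~\ref{lem:peel}, applied in a box containing $A$. We claim that each $\partial V_k$ contains an edge of $\Gamma$. Otherwise $\partial V_k\subset\partial U$, so the indicator of $V_k$ is constant on the connected sets $U$ and $U^c$. Then $V_k=U$, and no edge of $\partial U$ meets a box. This is impossible, since $U$ is close to a half-space in each box. By~\eqref{eq:marked}, the sum over the outside configurations is at most $e^{C\epsilon N^{d-1}}$.

We multiply this bound by~\eqref{eq:entropy} and~\eqref{eq:inside}. Letting $m\to\infty$ and then $\epsilon\to0$ gives~\eqref{eq:upper}.
\end{proof}

\begin{corollary}\label{cor:upper}
Let $\lambda\ge\lc$, $m\to\infty$ and $n=O(m^\theta)$. Then
\[
\limsup m^{-\theta}\log(e^{-\lambda n}\Z_{n,m})\le-w_\lambda.
\]
If $w_\lambda>0$ and the sum defining $\Z_{n,m}$ is restricted to $\{\dist(U,E_\lambda)>\epsilon\}$, for some $\epsilon>0$, then the inequality is strict.
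\end{corollary}

\begin{proof}
Apply Proposition~\ref{pro:upper} along a subsequence that realizes the upper limit. By~\eqref{eq:Wulff},
\[
\sum_i\calW_\lambda(E^i)\ge w_\lambda\sum_i|E^i|^\theta\ge w_\lambda.
\]
If $w_\lambda>0$, equality requires a single lump, equal to a translate of $E_\lambda$. For the restricted sum, the last claim of the proposition excludes this.
\end{proof}

\subsection{Lower bound on the partition function}

\begin{proposition}\label{pro:lower}
If $n,m\to\infty$ and $m^\theta/n\to r\in(0,\frac1{2d})$, then $\liminf\frac1n\log\Z_{n,m}\ge s(r)$.
\end{proposition}

\begin{proof}
We dress a polytope close to the optimal shape. Any excess area is stored in a chain of small vesicles, and a final piece adjusts the area and the volume exactly.

\medskip\noindent\textbf{Choice of parameters.}
Put $M=m^\theta$. Let $\eta\in(0,1)$ be so small that $b=1/r-3\eta>2d$. Thus $n=(b+3\eta+o(1))M$. Let $E$ be the body given by Proposition~\ref{pro:saddle} for the value $1/b$. For all $\lambda>\lc$,
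\[
\psi(\lambda):=(b+\eta)\lambda-\calW_\lambda(E)\ge b\,s(1/b)+\eta\lambda.
\]
Set $\lambda_1=\lc+\eta$, and choose $\lambda_2>\lambda_1$ with $\psi(\lambda_2)>\psi(\lambda_1)+2\eta$. By the definition of $\lc$, we can also choose $n_1,m_1$ such that
\begin{equation}\label{eq:beads}
\Z_{n_1,m_1}\ge\exp\{(\lc-\eta)n_2+C_\oplus\},\qquad n_2:=n_1+2d-4.
\end{equation}

Approximate $E$ by symmetric convex polytopes $P$ of unit volume. Then $\calW_\lambda(P)\to\calW_\lambda(E)$, uniformly on $[\lambda_1,\lambda_2]$ by monotonicity. By~\eqref{eq:dress2}, we can fix $P$ and then $L$ such that the following holds for large $m$, whenever $N^{d-1}/M\to1$. The function
\[
\psi_N(\lambda)=(b+\eta)\lambda+\frac1M\sum_Q\log\Z^\lambda(Q\mid NP\cap\bbZ^d)
\]
is within $\eta$ of $\psi$ on $[\lambda_1,\lambda_2]$, and each dressing of $NP$ has at most $\eta M$ boundary edges that meet no box.

We take $N=m^{1/d}-K$. By~\eqref{eq:dress1}, if $K$ is a large enough constant, every dressing $U$ satisfies
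\begin{equation}\label{eq:room}
(m_1+3)n\le m-|U|=O(M).
\end{equation}

\medskip\noindent\textbf{The main body.}
Let $\hat\lambda$ minimize the smooth function $\psi_N$ on $[\lambda_1,\lambda_2]$. By our choices, $\hat\lambda\ne\lambda_2$. Hence $\delta:=\psi_N'(\hat\lambda)$ is nonnegative, and it vanishes unless $\hat\lambda=\lambda_1$.

Sample the clean configurations in the boxes independently, with their weights at parameter $\hat\lambda$. The number of boundary edges meeting the boxes has mean $(b+\eta-\delta)M$ and variance $O(M)$. In particular, $\delta\le b+\eta$. By Chebyshev's inequality, this number is within $M^{2/3}$ of its mean with probability at least $1/2$. Call the corresponding dressings \emph{typical}. Removing the tilt, we obtain
\begin{equation}\label{eq:body}
\sum_{U\text{ typical}}e^{-\Phi(U)}\ge\exp\bigl\{M\bigl(\psi_N(\hat\lambda)-\lambda_1\delta-C\eta-o(1)\bigr)\bigr\}.
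\end{equation}
Here and below, $C$ depends only on $d,J,J'$ and $r$.

\medskip\noindent\textbf{Matching the constraints.}
Let $k=\lfloor\delta M/n_2\rfloor$. For typical $U$ and $T_1,\dots,T_k\in\calV_{n_1,m_1}$, put
\[
U'=U\oplus T_1\oplus\dots\oplus T_k.
\]
By~\eqref{eq:oplus}, the missing area $n-|\partial U'|$ lies between $(\eta-o(1))M$ and $(2\eta+o(1))M$. By~\eqref{eq:room} and $k\le n$, the missing volume $m-|U'|$ lies between $2n$ and $O(M)$. Lemma~\ref{lem:filler} provides a vesicle $V$ such that $U'\oplus V$ has area $n$ and volume $m$. Its bending energy satisfies $\Phi(V)\le C\eta M$.

Given $|U|$, the resulting vesicle determines $T_1,\dots,T_k$, and determines $U$ up to translation. Each element of $\calV_{n,m}$ is thus obtained at most polynomially many times. Combining~\eqref{eq:beads} and~\eqref{eq:body},
\[
\frac1M\log\Z_{n,m}\ge\psi_N(\hat\lambda)-(\lambda_1-\lc+\eta)\delta-C\eta-o(1)\ge b\,s(1/b)-C\eta-o(1).
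\]
We let $m\to\infty$ and then $\eta\to0$, and use the continuity of $s$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:micro}]
Corollary~\ref{cor:upper} at $\lambda=\lambda_*$ gives $\limsup\frac1n\log\Z_{n,m}\le s(r)$. If $w_{\lambda_*}>0$, the inequality is strict for the vesicles with $\dist(U,E_{\lambda_*})>\epsilon$. Proposition~\ref{pro:lower} gives the matching lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
By~\eqref{eq:chi} at the parameter $(\lambda+\lc)/2$, the terms with $n>Km^\theta$ contribute at most $Ce^{-(\lambda-\lc)Km^\theta/2}$ to $\G^\lambda_m$. For large $K$, this is at most $Ce^{-(w_\lambda+1)m^\theta}$. We apply Corollary~\ref{cor:upper} to the largest remaining term. This gives the upper bound $-w_\lambda$. In the same way, the sum over vesicles with $\dist(U,E_\lambda)>\epsilon$ has a strictly smaller exponential rate.

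For the lower bound, let $t$ be the right derivative of $w$ at $\lambda$, and let $\eta>0$. By~\eqref{eq:w}, $t+\eta>2d$. Choose $n$ with $n/m^\theta\to t+\eta$. Proposition~\ref{pro:lower} and the concavity of $w$ give
\[
\liminf m^{-\theta}\log\G^\lambda_m\ge\inf_{\mu\ge\lc}\{(\mu-\lambda)(t+\eta)-w_\mu\}\ge-w_\lambda-\eta(\lambda-\lc).
\]
Letting $\eta\to0$ proves both claims.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pressure}]
The sum $\Y^p_n$ has polynomially many terms. With $r=m^\theta/n$, the pressure factor is $e^{npr^{1/\theta}}$. Proposition~\ref{pro:lower} and the continuity of $s$ give the lower bound.

For the upper bound, take the largest term and pass to a subsequence along which $r$ converges in $[0,\frac1{2d}]$. If the limit is positive, use Corollary~\ref{cor:upper}. If it is zero, use the definition of $\lc=s(0)$. The second expression in~\eqref{eq:F} was obtained in Section~\ref{sec:dual}.

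Finally, $\frac1n\log\Y^p_n$ is convex in $p$, with derivative $n^{-1/\theta}\bbQ^p_n[|U|]$. This gives the claim about limit points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
For $d=2$ and large $p$, we have $F(p)=\sup_\lambda\{\lambda-|W_\lambda|/p\}$, and bounded values of $\lambda$ do not contribute. By Proposition~\ref{pro:area},
\[
\lambda-\frac{|W_\lambda|}p=\frac p{16}+\frac\kappa p-\frac{4(\lambda-p/8)^2+O(\lambda e^{-2\lambda})}p.
\]
The supremum may thus be restricted to $|\lambda-p/8|\le1$, and
\[
F(p)=\frac p{16}+\frac\kappa p+O(e^{-p/4}).
\]
By convexity, the one-sided derivatives of $F$ at $p$ lie between its backward and forward difference quotients with any step $\delta\in(0,1]$. Both quotients equal
\[
\frac1{16}-\frac\kappa{p^2}+O\bigl(\delta p^{-3}+\delta^{-1}e^{-p/4}\bigr).
\]
We take $\delta=p^{3/2}e^{-p/8}$ and apply Corollary~\ref{cor:pressure}. This proves~\eqref{eq:MMR1}.

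Similarly, by Theorem~\ref{thm:volume} and convexity, the limit points of $\bbP^\lambda_m[|\partial U|]/\sqrt m$ lie between the one-sided derivatives of $w$ at $\lambda$. By Proposition~\ref{pro:area},
\[
w_\lambda=2\sqrt{4\lambda^2-\kappa}+O(e^{-2\lambda}).
\]
The main term has derivative $4(1-\kappa/(4\lambda^2))^{-1/2}$ and second derivative $O(\lambda^{-3})$. Difference quotients with step $\lambda^{3/2}e^{-\lambda}$ give~\eqref{eq:MMR2}.
\end{proof}

\end{document}
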